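# Non-Hermitean De-Localization: The Fork and the First Complex Eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine two finite-size laws of the de-localization transition in the Hatano–Nelson ring. At a fork, where a real wing meets the complex arc, the eigenvalues converge on the scale of the level spacing to an explicit point process that depends only on the angle of the fork. At the onset of de-localization, the first complex pair appears at an energy with Chernoff fluctuations of order $N^{-1/3}$, and the new arc is the graph of a Brownian motion with parabolic drift.

## 1 Introduction

Hatano and Nelson [1] modelled the depinning of a vortex line by the Hamiltonian

$$H_{ij}=e^{h}\delta_{i+1,j}+e^{-h}\delta_{i,j+1}+w_i\delta_{ij},\qquad i,j\in\mathbb Z/N\mathbb Z,\quad h\ge0. \tag{1}$$

The $w_i$ are independent and real, with a common density $P(w)$. We assume that $P$ is bounded and that $\langle|w|^\alpha\rangle<\infty$ for some $\alpha>0$. Let $\rho$ be the density of states at $h=0$, and let

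$$\gamma(z)=\int\log|z-\lambda|\,\rho(\lambda)\,d\lambda$$

be the Lyapunov exponent.

The large $N$ spectrum consists of complex arcs and real wings, which meet at forks [2]. Brézin and Zee [3] gave a multiple scattering expansion for the averaged density. For the Cauchy distribution they found the arcs, the forks and the critical value of $h$. For general $P$ the arcs are the curve $\gamma(z)=h$, and the wings are the part of the hermitean spectrum where $\gamma>h$ [4, 5].

The local structure is known on both sides of a fork. Goldsheid and Khoruzhenko [6] proved that eigenvalues in the interior of an arc form arithmetic progressions. Goldsheid and Sodin [7] proved that eigenvalues with $\gamma>h+\varepsilon$ are exactly real and exponentially close to the hermitean ones, whose statistics are Poisson [8]. Neither result reaches the fork, or the value of $h$ at which an arc is born. These are the two regimes treated here.

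For an interval $I$ of sites, let $D_I(z)$ be the characteristic polynomial of the open hermitean chain on $I$, with $D_\emptyset=1$. Expanding the determinant gives

$$\det(z-H)=\Delta(z)-2\cosh Nh,\qquad \Delta=D_{[1,N]}-D_{[2,N-1]}. \tag{2}$$

The polynomial $\Delta$ is the characteristic polynomial of the hermitean matrix obtained at $h=i\pi/2N$. Its zeros $E_1<\dots<E_N$ are therefore real, and they are almost surely simple. We write $X=\log|\Delta|$.

Call an energy $E_*$ *regular* if $\rho$ is positive and $C^2$ near $E_*$, and $P$ is bounded below on some subinterval of $(E_*-2,E_*+2)$. Near such a point $\gamma$ is $C^2$ up to the real axis from above, and $\partial_y\gamma=\pi\rho$ on the axis. For the Cauchy distribution every energy is regular. For the box distribution every energy in the interior of the spectrum is regular [9, 10]. We write $\sigma^2(E)=\lim m^{-1}\operatorname{Var}\log|D_{[1,m]}(E)|$, which is shown below to exist and to be positive at regular energies.

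To describe the fork, take a Poisson process $\Pi$ of unit intensity on the line and put

$$f(\zeta)=e^{a\zeta}\lim_{R\to\infty}\prod_{p\in\Pi,\ |p|<R}\Big(1-\frac\zeta p\Big). \tag{3}$$

Let $\mathcal R$ be the event that $f<1$ on $(-\infty,0)$. Let $\mathbb P_a$ be the law of $f$ multiplied by the weight

$$\frac{f'(0)}{2a}\,\mathbf 1_{\mathcal R}. \tag{4}$$

**Theorem 1.** *Fix $h>0$. Let $E_c$ be regular, with $\gamma(E_c)=h$ and $\gamma'=\gamma'(E_c)>0$. Put $\rho=\rho(E_c)$ and $a=\gamma'/\rho$. For small fixed $\varepsilon>0$, let $\lambda_*$ be the least real eigenvalue of $H$ in $[E_c-\varepsilon,E_c+\varepsilon]$. Then $\mathbb P_a$ is a probability measure, $\lambda_*$ exists with probability tending to one, and*

$$\Big(\sqrt N(\lambda_*-E_c),\ \ \frac{\Delta(\lambda_*+\zeta/N\rho)}{2\cosh Nh}\Big)\ \Longrightarrow\ \mathcal N\big(0,\sigma^2(E_c)/\gamma'^2\big)\otimes\mathbb P_a .$$

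*The second component converges as an entire function of $\zeta$, locally uniformly. In particular the points $N\rho(\lambda-\lambda_*)$, where $\lambda$ runs over all eigenvalues of $H$, converge in law to the set $\{\zeta\in\mathbb C:f(\zeta)=1\}$ under $\mathbb P_a$.*

The arc meets the axis at an angle $\vartheta$ with $\tan\vartheta=\gamma'/\pi\rho$. Thus $a=\pi\tan\vartheta$, and the local law sees the disorder only through this angle. The case $\gamma'<0$ is the mirror image.

Now let $h$ vary in a fixed sample. In each gap between consecutive zeros on which $\Delta>0$, let $x_j$ be the point where $\Delta$ is maximal, and define $h_j\ge0$ by $\Delta(x_j)=2\cosh Nh_j$. By (2), the gap contains two real eigenvalues for $h<h_j$ and none for $h>h_j$. So $H$ has exactly $2\,\#\{j:h_j<h\}$ non-real eigenvalues. Let $h_*=\min h_j$ be the critical field of the sample, and let $x_*$ be the energy of the corresponding collision.

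**Theorem 2.** *Suppose that $\gamma$ has a unique minimum on the real line, at a regular energy $E_0$, with $\gamma''=\gamma''(E_0)>0$. Put $\rho=\rho(E_0)$ and*

$$Z(x)=\tfrac12\gamma''x^2+\pi\sqrt\rho\,B(x),\qquad Z_N(x)=N^{-1/3}\big[X(E_0+xN^{-1/3}+\tfrac iN)-X(E_0+\tfrac iN)\big],$$

*where $B$ is a two-sided standard Brownian motion. The following limits hold jointly in law.*

1. *$Z_N\to Z$ locally uniformly, and $\sqrt N(h_*-\gamma(E_0))$ tends to an independent $\mathcal N(0,\sigma^2(E_0))$ variable.*
2. *$N^{1/3}(x_*-E_0)\to\operatorname{argmin}Z$. This has the law of $(4\pi^2\rho/\gamma''^2)^{1/3}\,\mathsf C$, where $\mathsf C=\operatorname{argmin}(x^2+B(x))$ is Chernoff's variable [11].*
3. *At $h=h_*+sN^{-2/3}$, with $s>0$ fixed, the number of non-real eigenvalues divided by $N^{2/3}$ tends to $\rho\,\mathrm{Leb}\{Z<\min Z+s\}$. Uniformly over these eigenvalues $\lambda$, in probability,*

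$$\pi\rho N^{2/3}|\operatorname{Im}\lambda|=s+\min Z_N-Z_N\big(N^{1/3}(\operatorname{Re}\lambda-E_0)\big)+o(1).$$

Several ingredients have precedents. Division into independent blocks is the standard route to Poisson statistics [8] and to mesoscopic Gaussian statistics [12]. Central and local limit theorems at a single energy go back to Le Page [13]. The Poisson product in (3) was studied in [14], and limits of real-rooted characteristic polynomials in [15]. The new difficulty in Theorem 1 is that the fork wanders over $\sqrt N$ level spacings, so the local statistics are needed at a point selected by the sample itself.

## 2 Linked Clusters on the Ring

Constants $c,C>0$ may change from line to line. They are independent of $N$ and uniform for $z$ in a compact set. We use two published estimates.

**(A)** Put $T_j=\begin{pmatrix}E-w_j&-1\\1&0\end{pmatrix}$, so that $T_m\cdots T_1e_1=(D_{[1,m]},D_{[1,m-1]})$. For real $E$ in a compact set,

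$$\operatorname{Prob}(\|T_m\cdots T_1e_1\|\le e^{cm})\le Ce^{-cm}.$$

This is Le Page's bound; see [7, Lemma 2.1 and its proof].

**(B)** Add $\operatorname{diag}(w_i)$ to any fixed hermitean $m\times m$ matrix, and let $\#(I)$ count the eigenvalues in $I$. For nested intervals $I_1\subset\dots\subset I_k$, the Wegner–Minami inequality [16] states that

$$\big\langle\#(I_1)(\#(I_2)-1)\cdots(\#(I_k)-k+1)\big\rangle\le\prod_{i=1}^k\|P\|_\infty\, m\,|I_i|.$$

For a site $x\in I$, the ratio $D_I/D_{I\setminus x}$ equals $z-w_x$ minus a quantity independent of $w_x$. Hence

$$\operatorname{Prob}(|D_I/D_{I\setminus x}|<t)\le Ct. \tag{5}$$

When $x$ is an endpoint, that quantity is the reciprocal of another such ratio. So the logarithm of the modulus of an endpoint ratio has bounded moments of every order. Combining (5), (A) and $|D_I(z)|\ge|D_I(\operatorname{Re}z)|$ gives

$$\operatorname{Prob}(|D_I(z)|\le e^{c|I|})\le Ce^{-c|I|}. \tag{6}$$

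Define the cluster factors by $K_{\{i\}}=z-w_i$ and, for $i<j$,

$$K_{[i,j]}=\frac{D_{[i,j]}D_{[i+1,j-1]}}{D_{[i,j-1]}D_{[i+1,j]}}=1-\frac1{D_{[i,j-1]}D_{[i+1,j]}}. \tag{7}$$

The second form expresses $\det(T_j\cdots T_i)=1$. With $\kappa_I=\log|K_I|$, telescoping gives the exact expansion

$$\log|D_\Lambda|=\sum_{\text{intervals } I\subset\Lambda}\kappa_I .$$

The first form in (7) bounds every moment of $\kappa_I$. The second form and (6) make $\kappa_I$ exponentially small outside an exponentially unlikely event. By Cauchy–Schwarz, $\|\kappa_I\|_r\le C_re^{-c_r|I|}$ for every $r$.

The Thouless formula now reads $\gamma=\sum_k\langle\kappa_{[1,k]}\rangle$, and

$$\langle\log|D_{[1,m]}|\rangle-\langle\log|D_{[1,m-1]}|\rangle=\gamma(z)+O(e^{-cm}). \tag{8}$$

Disjoint clusters are independent, so at real energies

$$\operatorname{Var}\log|D_{[1,m]}|=m\sigma^2+O(1),\qquad\sigma^2=\sum_{k\ge1}\sum_{I\subset\mathbb Z}\operatorname{Cov}(\kappa_{[1,k]},\kappa_I). \tag{9}$$

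The series converges uniformly and its terms are continuous in $E$. Hence $\sigma^2$ is continuous.

Put $\ell=\lceil\log^2N\rceil$ and $n=\ell^3$. Call an error *negligible* if it is $O(e^{-c\ell})$ outside an event of probability $O(e^{-c\ell})$. Given a bond, let $O^-$ and $O^+$ be the $\ell$ sites on its two sides, let $O=O^-\cup O^+$, and put $J=D_O/(D_{O^-}D_{O^+})$. Divide the ring into blocks $\Lambda_b$ of between $n$ and $2n$ sites. Let $J_b$ be the factor $J$ for the bond at the right end of $\Lambda_b$, and set

$$Y_b=\log|D_{\Lambda_b}|+\log|J_b|.$$

**Lemma 1.** *At each fixed $z$, real or complex, $\Delta=D_{[1,N]}J\,(1+\text{negligible})$, where $J$ belongs to the bond $(N,1)$. The same holds with the ring cut at any other bond. Moreover,*

$$X(z)=\sum_bY_b(z)+\text{negligible},\qquad\langle Y_b(z)\rangle=|\Lambda_b|\gamma(z)+O(e^{-c\ell}).$$

*Proof.* We have $\Delta=D_{[1,N]}(1-G)$ and $J=1-G_0$, where

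$$G=\frac{D_{[2,N]}}{D_{[1,N]}}\frac{D_{[2,N-1]}}{D_{[2,N]}},\qquad G_0=\frac{D_{O^+\setminus1}}{D_{O^+}}\frac{D_{O^-\setminus N}}{D_{O^-}}.$$

The quotient $G/G_0$ is a product of at most $2N$ factors $K_I^{-1}$ with $|I|>\ell$. So $G/G_0-1$ is negligible by (6) and (7). Also $G_0/J=(D_{O\setminus N}/D_O)(D_{O^+\setminus1}/D_{O^+})$. By (5), for any $c'>0$ this exceeds $e^{c'\ell}$ in modulus with probability at most $Ce^{-c'\ell/2}$. Taking $c'$ small proves the first claim.

Next, $\log|J|$ is the sum of $\kappa_I$ over the intervals in $O$ that cross the bond. Thus $\log|D_{[1,N]}J|$ and $\sum_b Y_b$ each contain every cluster of at most $\ell$ sites exactly once. Their remaining terms have total $L^2$ norm $O(e^{-c\ell})$. Finally, $Y_b$ contains exactly the short clusters whose left end lies in $\Lambda_b$, which gives its mean. ∎

The block terms $\log|D_{\Lambda_b}|$ are mutually independent, and so are the junction terms $\log|J_b|$.

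## 3 Bounds and Fluctuations

We first bound increments of $X$.

**Lemma 2.** *Let $E$ be real and $c/N\le R\le\frac12$. Suppose $|z-E|\le CR$ and $\operatorname{Im}z\ge cR$, and let $z'$ be either $E$ or another point satisfying these conditions. Let $S=\sum(Y_b(z)-Y_b(z'))$, summed over blocks of total length $\beta N$. Then*

$$\operatorname{Var}S\le C\beta NR\,(1+nR\log^2N).$$

*If $z'$ is non-real and $N^{-4/5}\le R\le CN^{-1/5}$, then also $\|S-\langle S\rangle\|_4\le C(NR)^{1/2}$.*

*Proof.* For a chain of $m$ sites with eigenvalues $\lambda_j$, put $V=\log|D(z)/D(z')|$. This is a sum of one term for each $\lambda_j$, bounded in modulus by

$$\Phi_j=C\log(1+R/|\lambda_j-E|).$$

The level sets of this bound are nested intervals $I_t$, with $\int_0^\infty\min(|I_t|,1)\,dt\le CR\log N$. We apply (B) to them, using the trivial bound $\#\le m$ for intervals longer than 1. This gives

$$\Big\langle\sum\Phi_j^2\Big\rangle\le CmR,\qquad\Big\langle\sum\Phi_j\Big\rangle\le CmR\log N,\qquad\Big\langle\sum_{j\ne k}\Phi_j\Phi_k\Big\rangle\le C(mR\log N)^2. \tag{10}$$

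Hence $\langle V^2\rangle\le CmR(1+mR\log^2N)$. A block contributes one such $V$ with $m\le2n$, and a junction contributes three with $m\le2\ell$. Independence gives the variance bound.

If $z'$ is non-real, then $|V|\le Cn$. The centred fourth moment of $S$ is then at most $C((NR)^2+n^2NR)$. ∎

Next we identify the limits. Let $E=E_N$ tend to a regular energy $E_*$, and let $\rho$ and $\sigma$ denote the values there. We consider two scalings:

$$\text{(i)}\quad\delta=1/N\rho,\ \ \mu=1;\qquad\qquad\text{(ii)}\quad\delta=\mu=N^{-1/3}.$$

In both, $N\delta\mu^2$ is constant. Fix points $\zeta_k$ in the upper half plane and real numbers $\theta_k$, finitely many of each. Put $\varphi(p)=\sum_k\theta_k\log|1-\zeta_k/p|$ and $\psi(t)=e^{it}-1-it$. For a set $\mathcal B$ of blocks of total length $(\beta+o(1))N$, define

$$\Theta=\mu\sum_k\theta_k\sum_{b\in\mathcal B}\big(Y_b(E+\delta\zeta_k)-Y_b(E)\big),\qquad U=N^{-1/2}\sum_{\text{all }b}\big(Y_b(E)-\langle Y_b(E)\rangle\big).$$

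**Lemma 3.** *The average $\langle e^{itU+i(\Theta-\langle\Theta\rangle)}\rangle$ tends to $e^{-\sigma^2t^2/2}$ times*

$$\exp\Big(\beta\int\psi(\varphi(p))\,dp\Big)\ \text{ in case (i)},\qquad\exp\Big(-\frac{\beta\rho}2\int\varphi(p)^2\,dp\Big)\ \text{ in case (ii)}.$$

*Proof.* The junction terms contribute variance $O(\ell/n)$ to $\Theta$, by (10), and $O(1/n)$ to $U$. We drop them. The average then factorizes over blocks.

A block of $m$ sites contributes $U_b$ to $U$. If it belongs to $\mathcal B$, it contributes $V=\sum_j\mu\varphi(p_j)$ to $\Theta$, where $p_j=(\lambda_j-E)/\delta$. Since $|\psi(s+t)-\psi(s)-\psi(t)|\le|st|$, the bounds (10) give

$$\langle e^{i(V-\langle V\rangle)}\rangle=1+\Big\langle\sum_j\psi(\mu\varphi(p_j))\Big\rangle+O\big((\mu m\delta\log N)^2\big).$$

The errors sum over blocks to $O(n\delta\log^2N)$, which tends to zero.

By (8), $\langle\log|D_{[1,m]}|\rangle-\langle\log|D_{[1,\ell]}|\rangle=(m-\ell)\gamma+O(e^{-c\ell})$ in a complex neighbourhood of $E_*$. Integrate this against the Laplacian of a smooth compactly supported function of $(z-E)/\delta$, and bound the contribution of the $\ell$ sites by (B). It follows that the mean counting measure of the $p_j$, divided by $m\delta$, converges vaguely to $\rho\,dp$. Its density is bounded, by (B), so the convergence extends to all integrable test functions.

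In case (i), $\psi(\varphi)$ is integrable. In case (ii), $\mu^{-2}\psi(\mu\varphi)\to-\varphi^2/2$ in $L^1$. This gives the stated exponents.

By (9) and $\|U_b\|_4\le Cn/\sqrt N$, we have $\langle e^{itU_b}\rangle=1-t^2\sigma^2m/2N+o(m/N)$. Finally, the covariance of $e^{itU_b}$ and $e^{iV}$ is at most

$$C\|U_b\|_4\|V\|_{4/3}\le C\|U_b\|_4\|V\|_1^{1/2}\|V\|_2^{1/2}\le N^{-1/2}\mu\,\delta^{3/4}(\log N)^C.$$

These covariances sum to $O(\delta^{1/4}(\log N)^C)$, which also tends to zero. ∎

The next lemma says that any long stretch of the ring randomizes both the size and the sign of $\Delta(E)$.

**Lemma 4.** *Let $E$ be close to a regular energy $E_*$. Let $W$, with $|W|\le1$, depend only on the potentials outside a stretch of $m\le N/2$ consecutive sites. For $\theta$ in a fixed bounded set,*

$$|\langle W|\Delta(E)|^{i\theta}\rangle|\le Ce^{-cm\theta^2}\langle|W|\rangle+Ce^{-c\ell},$$

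$$|\langle W\operatorname{sgn}\Delta(E)\,|\Delta(E)|^{i\theta}\rangle|\le Ce^{-cm}+Ce^{-c\ell}.$$

*Proof.* Choose $w_0$ inside the interval where $P$ is bounded below, with $E_*-w_0=2\cos\pi r$ for a rational $r\in(0,1)$, $r\ne\frac12$. The corresponding transfer matrix $T$ has a finite order $k\ge3$.

The map $(w_1,\dots,w_k)\mapsto T_k\cdots T_1$ sends $(w_0,\dots,w_0)$ to the identity. Its first three partial derivatives there are $T^{-j}e_2e_1^{\top}T^j$ for $j=0,1,2$. These nilpotent matrices have distinct kernels, because neither $T$ nor $T^2$ has a real eigenvector. They therefore span $\mathfrak{sl}_2(\mathbb R)$.

So the law of the product dominates a multiple of Haar measure near the identity, uniformly for $E$ near $E_*$. Since $SL_2(\mathbb R)$ is connected, some convolution power does the same on any prescribed compact set. After enlarging $k$, the law of $T_k\cdots T_1v$ dominates $c$ times the uniform distribution on the annulus $1\le|v'|\le2$, for every unit vector $v$.

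Let $\chi(t)$ be $|t|^{i\theta}$ or $\operatorname{sgn}(t)|t|^{i\theta}$. Consider bounded functions on $\mathbb R^2\setminus0$ with $F(tv)=\chi(t)F(v)$. The operation $F\mapsto\langle F(T_k\cdots T_1v)\rangle$ preserves this class. The average of $F$ over the annulus is at most $(1-c\theta^2)\|F\|_\infty$ in the first case, and zero in the second. The operation therefore contracts the supremum norm by $1-c\theta^2$ or by $1-c$, respectively.

Now cut the ring opposite the given stretch. By Lemma 1 we may replace $\Delta$ by $D_{[1,N]}J$. Condition on the potentials outside the stretch. Then $W$ and $J$ are fixed, and $D_{[1,N]}=v''\cdot Av$, where $A$ is the transfer matrix across the stretch and $v,v''$ are fixed vectors. Apply the contraction $\lfloor m/k\rfloor$ times to $F(v)=\chi(v''\cdot v)$. ∎

Taking $W=1$ and $\theta=t/\sqrt N$, and comparing with Lemma 3, shows that $\sigma(E_*)>0$.

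We also need a deterministic bound that controls $X$ on a square by its values at two points.

**Lemma 5.** *If $x_0$ is real, $|\operatorname{Re}z-x_0|\le y$ and $|\operatorname{Im}z|\le y$, then $X(z)\le\max_\pm X(x_0\pm y+4iy)$.*

*Proof.* Scale to $x_0=0$ and $y=1$. For a real zero $p$, put $d=|\operatorname{Re}z+4i-p|\ge4$. On $[-1,1]$, the second derivative of $\xi\mapsto\log|\xi+4i-p|$ is at most $4/d^2$ in modulus. So $\log d$ exceeds the linear interpolation between $\xi=\pm1$ by at most $2/d^2$. On the other hand, $\log d-\log|z-p|\ge15/2d^2$.

Thus $\log|z-p|$ is at most the interpolated value. The interpolation weights do not depend on $p$, so we may sum over the zeros. ∎

## 4 The Fork

We now prove Theorem 1. The product (3) converges almost surely and locally uniformly, because $\sum p^{-2}$ converges and the symmetric sums of $1/p$ converge. We shall use three elementary properties of it.

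- The mean of $\log|f(\zeta)|$ is $a\operatorname{Re}\zeta+\pi|\operatorname{Im}\zeta|$.
- The centred values of $\log|f|$ have the characteristic function in Lemma 3(i), with $\beta=1$.
- For real $t$, the shifted function $f_t=f(t+\cdot)/f(t)$ has the same law as $f$.

Let $Q$ be the infinite measure on real entire functions given by $g=\pm e^uf$. Here the sign is fair, $u$ has Lebesgue measure, and both are independent of $f$.

Fix a real number $x$, and put

$$\delta=\frac1{N\rho},\qquad E=E_c+\frac x{\sqrt N},\qquad g(\zeta)=\frac{\Delta(E+\delta\zeta)}{2\cosh Nh},\qquad u=\log|g(0)|.$$

The eigenvalues of $H$ correspond to the solutions of $g=1$. The fork is near $E$ when $u$ is of order one, an event of probability about $N^{-1/2}$. We therefore use the weighted average

$$[W]=\sqrt N\,\langle\eta(u)W\rangle,\qquad\eta(u)=\Big(\frac{\sin u}u\Big)^2+\Big(\frac{\sin\pi u}{\pi u}\Big)^2 .$$

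This device is classical for local limit theorems [17]. The function $\eta$ is positive and integrable, and $\eta(u)=\int\hat\eta(\theta)e^{i\theta u}d\theta$ with $\hat\eta$ continuous and compactly supported. If $0\le W\le1$ depends only on potentials outside a stretch of $N/4$ sites, Lemma 4 gives

$$[W]\le C\langle W\rangle+O(N^{-2}). \tag{11}$$

Negligible errors remain harmless under the weighted average.

**Step 1: the local limit.** Put $q(x)=(2\pi\sigma^2)^{-1/2}e^{-\gamma'^2x^2/2\sigma^2}$. We claim that, for bounded continuous $\Psi$,

$$[\Psi(g)]\to q(x)\int\eta(u)\Psi(g)\,dQ. \tag{12}$$

Take $\Theta$ as in Lemma 3(i), with all blocks included. Up to a negligible error, $\Theta=\sum_k\theta_k(\log|g(\zeta_k)|-u)$. By Lemma 1, its mean tends to $\sum_k\theta_k(a\operatorname{Re}\zeta_k+\pi\operatorname{Im}\zeta_k)$.

Write $\Theta=\Theta'+\Theta''$, where $\Theta'$ comes from consecutive blocks of total length about $\beta N$, with $\beta$ small. Lemma 2 gives $\langle|\Theta'|\rangle\le C\sqrt\beta$. By (11), replacing $e^{i\Theta}$ by $e^{i\Theta''}$ in a weighted average costs at most $C\sqrt\beta+o(1)$. For real $\theta_0$,

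$$[e^{i\theta_0u+i\Theta''}]=\int dt\ \hat\eta\Big(\frac t{\sqrt N}-\theta_0\Big)\big\langle e^{itu/\sqrt N+i\Theta''}\big\rangle .$$

The variable $\Theta''$ does not involve a stretch of $\beta N/2$ sites. By Lemma 4, the integrand is bounded by $Ce^{-c\beta t^2}$, apart from an error whose integral tends to zero. Also $u/\sqrt N=U+\gamma'x+o(1)$ in probability. Lemma 3 and dominated convergence give the limit

$$q(x)\int\eta(u)e^{i\theta_0u}du\ \times\ \lim\langle e^{i\Theta''}\rangle .$$

If the factor $\operatorname{sgn}g(0)$ is inserted, the limit is zero, by the second bound in Lemma 4.

Now let $\beta\to0$. By Lévy's continuity theorem, the weighted joint law of $g(0)$ and finitely many $|g(\zeta_k)|$ converges as (12) requires. Lemma 5 and Montel's theorem then give tightness of $g$ as an entire function. The value at 0 and the modulus on a dense subset of the upper half plane determine a real entire function with $g(0)\neq0$. This proves (12).

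**Step 2: no real eigenvalue far to the left.** For $L\ge1$, let $\mathcal A_L$ be the event that $X(E')-X(E)>-aL/4$ for some $E'\in[E_c-\varepsilon,E-L\delta]$. We claim that

$$[\mathbf 1_{\mathcal A_L}]\le C/L+o(1). \tag{13}$$

Cover this range by intervals with centres $E-R$ and half-lengths $\beta R$, where $R=L\delta(1+\beta)^k$ and $k\ge0$. Fix $\beta$ and $\varepsilon$ so small that the points $z=E-R\pm\beta R+4i\beta R$ satisfy $\gamma(z)-\gamma(E)\le-\gamma'R/2$.

On $\mathcal A_L$, Lemma 5 gives $X(z)-X(E)>-\gamma'NR/4$ at one of these points. Split $\sum_b(Y_b(z)-Y_b(E))$ into the sums over the two halves of the ring. One of the two must exceed its mean by $\gamma'NR/9$.

Each half leaves a stretch of $N/4$ sites untouched, so (11) applies to it. By Lemma 2 and Chebyshev's inequality, the weighted probability of this deviation is at most $C/NR+Cn\log^2N/N$. Summing over the $O(\log N)$ values of $R$ proves (13).

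Passing to the limit with (12) gives $\operatorname{Prob}(\sup_{\xi\le-L}|f(\xi)|>e^{-aL/4})\le C/L$. Hence $f(\xi)\to0$ almost surely as $\xi\to-\infty$.

**Step 3: the view from the first crossing.** Let $\tau(g)$ be the least real solution of $g=1$. Fix $f$. The function $g=\pm e^uf$ has $\tau(g)=t$ exactly when $g=f/f(t)$ and $f_t\in\mathcal R$. On the set of such $t$, the map $t\mapsto(\operatorname{sgn}f(t),-\log|f(t)|)$ is injective, with Jacobian $f_t'(0)\ge0$.

Changing variables from $u$ to $t$, and using the stationarity of $f_t$, we obtain a formula of Rice type. For non-negative $\omega$ and $\Psi$,

$$\int\omega(\tau)\,\Psi(g(\tau+\cdot))\,dQ=\frac12\big\langle f'(0)\mathbf 1_{\mathcal R}\Psi(f)\big\rangle\int\omega(t)\,dt. \tag{14}$$

We next show that the weight (4) has mean at least one. Put $M(t)=\sum_\pm\log\sup_{\xi\le t}(\pm f(\xi))$. This is almost surely finite, since $f$ vanishes at $-\infty$ and changes sign infinitely often there. Take $\omega=\mathbf 1_{(0,t]}$ and $\Psi=1$ in (14). Integrating over $u$ directly on the left gives

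$$\langle M(t)-M(0)\rangle=t\,\langle f'(0)\mathbf 1_{\mathcal R}\rangle .$$

Now $M(t)-2\log|f(t)|$ has the law of $M(0)$. The variable $\log|f(t)|$ has mean $at$ and variance $\int\log^2|1-t/p|\,dp=\pi^2t$. So the non-negative variable $(M(t)-M(0))/t$ tends to $2a$ in probability. Fatou's lemma gives

$$\langle f'(0)\mathbf 1_{\mathcal R}\rangle\ge2a. \tag{15}$$

**Step 4: averaging over the position.** Let $\Psi\ge0$ be a bounded Lipschitz function of a real number and an entire function. Let $\Psi_N$ be its value at the pair in Theorem 1, with $\Psi_N=0$ if $\lambda_*$ does not exist. Take a continuous, compactly supported $\omega\ge0$ with integral one. Then, exactly,

$$\langle\Psi_N\rangle=\rho\int dx\ \sqrt N\,\Big\langle\omega\Big(\frac{\lambda_*-E}\delta\Big)\Psi_N\Big\rangle. \tag{16}$$

We bound the integrand from below at fixed $x$. Insert a continuous cutoff supported in $|u|\le A$, and take $L>4A/a$. Let $\tau_L(g)$ be the least solution of $g=1$ in $[-L,L]$. Outside $\mathcal A_L$ there is no real eigenvalue in $[E_c-\varepsilon,E-L\delta]$. So $\lambda_*=E+\delta\tau_L$ whenever $\tau_L$ exists.

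For given $f$, only finitely many values of $u$ make 1 a critical value or an endpoint value of $g$ on $[-L,L]$. Thus the functional built from $\tau_L$ is $Q$-almost everywhere continuous, and (12) applies to it. By (13), discarding $\mathcal A_L$ costs at most $C_A/L+o(1)$.

Let $N\to\infty$, then $L\to\infty$, then $A\to\infty$. The lower limit of the integrand in (16) is at least $q(x)\int\omega(\tau)\Psi(x,g(\tau+\cdot))\,dQ$. By Fatou's lemma, (14) and $\rho=\gamma'/a$,

$$\liminf_N\langle\Psi_N\rangle\ge\int dx\ \gamma'q(x)\Big\langle\frac{f'(0)}{2a}\mathbf 1_{\mathcal R}\Psi(x,f)\Big\rangle. \tag{17}$$

Here $\gamma'q$ is the density of $\mathcal N(0,\sigma^2/\gamma'^2)$. With $\Psi=1$, (17) and (15) show that (4) has mean exactly one and that $\lambda_*$ exists with probability tending to one. Applying (17) to both $\Psi$ and $\sup\Psi-\Psi$ then gives convergence in law. The statement about eigenvalues follows from Hurwitz's theorem. ∎

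## 5 The First Complex Eigenvalues

We turn to Theorem 2, with $\delta=N^{-1/3}$. With probability tending to one, the zeros of $\Delta$ have the following properties.

- **(a)** They lie in $[-N^C,N^C]$ and are at least $N^{-C}$ apart.
- **(b)** Every interval of length $1/N$ contains at most $\log N$ of them.
- **(c)** $\big|\#\{E_j\le\lambda\}-N\int_{-\infty}^\lambda\rho\big|\le\sqrt N\log N$ for all $\lambda$.

Properties (a) and (b) follow from the moment assumption, (B) and a union bound over polynomially many intervals. For (c), cutting a bond changes the count by at most two, so its mean is $N\int^\lambda\rho+O(1)$. Changing one potential changes the count by at most one. McDiarmid's inequality at $N$ quantiles of $\rho$, together with monotonicity, gives (c).

We work on this event. By (b),

$$|\nabla X(z)|\le CN\log^2N\qquad\text{for }\operatorname{Im}z\ge1/N. \tag{18}$$

Let $z$ be a critical point of $\Delta$ or a non-real eigenvalue of $H$. Then for every $j$,

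$$\frac1{|z-E_j|}\le\sum_{k\ne j}\frac1{|z-E_k|}.$$

For a critical point this follows from $\Delta'/\Delta=0$. For a non-real eigenvalue, $\sum_k\arg(z-E_k)\in\pi\mathbb Z$, and we use the subadditivity of $|\sin|$. Together with (a), the inequality keeps $z$ at distance at least $N^{-C-1}$ from every zero. By (b), it follows that at all such points

$$X(z)=X\big(\operatorname{Re}z+i\max(|\operatorname{Im}z|,1/N)\big)+O(\log^2N). \tag{19}$$

**Step 1: convergence of $Z_N$.** Choose $y_0$ within a factor 2 of $N^{-3/4}$, with $\delta/y_0$ a power of 2. By (18), moving a point by $O(y_0)$ within $\operatorname{Im}z\ge1/N$ changes $X$ by $o(N^{1/3})$. We may therefore work on the square grid of mesh $y_0$ based at $E_0$.

By Lemma 1, at all grid points in a fixed compact set simultaneously,

$$X=N\gamma+\tilde X+o(1),\qquad\tilde X=\sum_b(Y_b-\langle Y_b\rangle).$$

Lemma 2 shows that $X(E_0+i/N)-X(E_0)$ is bounded in probability, so we may use $E_0$ as the base point.

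For heights $y=2^ky_0$, put $z_y(\xi)=E_0+y\lfloor\xi/y\rfloor+iy$. As $\xi$ ranges over $[-R,R]$, the pair $(z_y(\xi),z_{2y}(\xi))$ takes $O(R/y)$ values. For such heights $r\le R\le CN^{-1/5}$, the fourth moment bound in Lemma 2 gives

$$\Big\|\sup_{|\xi|\le R}\big|\tilde X(z_{y_0}(\xi))-\tilde X(z_r(\xi))\big|\Big\|_4\le C\sum_{y<r}\Big(\frac Ry\Big)^{1/4}(Ny)^{1/2}\le CN^{1/2}(Rr)^{1/4}. \tag{20}$$

Take $R$ to be a fixed multiple of $\delta$, and $r=2^{-k}\delta$. Then the process $N^{-1/3}[\tilde X(z_{y_0}(\delta x))-\tilde X(E_0)]$ is within $O(2^{-k/4})$, in $L^4$ of the supremum norm, of a step function of $x$ with finitely many values.

By Lemma 3(ii), these values converge jointly with $U$, and independently of it, to

$$\sqrt\rho\int\log|1-\zeta/p|\ \mathcal W(dp),\qquad\zeta=2^{-k}(\lfloor2^kx\rfloor+i),$$

where $\mathcal W$ is white noise. The bound (20) passes to this limit, so the Gaussian step functions converge uniformly on compact sets as $k\to\infty$. Their limit is the same integral at $\zeta=x$. Its increments have variance $\pi^2\rho|x-x'|$, so it is $\pi\sqrt\rho\,B(x)$.

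The mean contributes $N^{2/3}[\gamma(z_{y_0}(\delta x))-\gamma(E_0)]\to\frac12\gamma''x^2$. Thus $Z_N\to Z$ locally uniformly, jointly with $U$.

**Step 2: distant energies do not compete.** We show that for each $s$,

$$\lim_{A\to\infty}\limsup_N\operatorname{Prob}\Big(\inf_{|x|\ge A}Z_N(x)\le s\Big)=0. \tag{21}$$

Consider a dyadic shell $R\le|\xi|\le2R$, with $A\delta\le R\le N^{-1/5}$. The mean increment from $E_0$ is at least $cNR^2$. By (20) with $r=R$, and Lemma 2 at the finitely many points of height $R$, the supremum of the centred increment has $L^2$ norm at most $C(NR)^{1/2}$. It cancels half the mean with probability at most $C/NR^3$. These probabilities sum to $C/A^3$.

For $|\xi|\ge N^{-1/5}$, put $z=E_0+\xi+i/N$ and $z'=E_0+i/N$. The function $\lambda\mapsto\log|(z-\lambda)/(z'-\lambda)|$ has total variation at most $4\log(1+N|\xi|)$. Integration by parts and (c) give

$$X(z)-X(z')\ge N(\gamma(z)-\gamma(z'))-4\sqrt N\log N\,\log(1+N|\xi|).$$

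The minimum of $\gamma$ is unique and non-degenerate, and $\gamma$ grows logarithmically at infinity. So the first term is at least $cN^{3/5}\log(2+|\xi|)$, and it dominates the second. This proves (21).

**Step 3: the vertical direction.** Fix $A$. Uniformly for $|x|\le A$ and $1/N\le y\le AN^{-2/3}$, in probability,

$$X(E_0+\delta x+iy)-X(E_0+\delta x+i/N)=\pi\rho Ny+o(N^{1/3}). \tag{22}$$

The main term comes from $\partial_y\gamma=\pi\rho$. For the error, note that the region contains $O(N^{1/2})$ grid points. At each of them, Lemma 2, summed over dyadic heights, bounds the $L^4$ norm of $\tilde X(z)-\tilde X(\operatorname{Re}z+iy_0)$ by $CN^{1/6}$. The maximum is therefore $O(N^{1/6+1/8})=o(N^{1/3})$ in probability.

**Step 4: the collisions.** We have $0\le X(x_j)-Nh_j\le\log2$. By (19), simultaneously for all $j$,

$$Nh_j=X(E_0+i/N)+N^{1/3}Z_N\big((x_j-E_0)/\delta\big)+O(\log^2N). \tag{23}$$

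Every second gap contains a point $x_j$. By (c), the counting measure of the points $(x_j-E_0)/\delta$, divided by $N^{2/3}$, tends to $\frac12\rho\,dx$. In particular these points become dense. Step 1 and (21) then give

$$Nh_*=X(E_0+i/N)+N^{1/3}(\min Z_N+o(1)). \tag{24}$$

Hence $\sqrt N(h_*-\gamma(E_0))=U+o(1)$, which completes part 1.

The process $Z$ almost surely has a unique minimizer [18], so $(x_*-E_0)/\delta$ converges to it. Brownian scaling gives the constant in part 2.

At $h=h_*+sN^{-2/3}$, equations (23) and (24) show that the condition $h_j<h$ reads $Z_N<\min Z_N+s+o(1)$ at the rescaled point $x_j$. Almost surely all level sets of $Z$ have zero Lebesgue measure. Counting two eigenvalues for each such $j$ gives the first assertion of part 3.

Finally, a non-real eigenvalue $\lambda$ satisfies $X(\lambda)=Nh+O(1)$. The function $X(\xi+iy)$ increases with $y>0$. So (19), (21) and (24) confine $(\operatorname{Re}\lambda-E_0)/\delta$ to a set that is bounded in probability. Monotonicity and (22) do the same for $N^{2/3}|\operatorname{Im}\lambda|$. Substituting (22) and (24) into $X(\lambda)=Nh+O(1)$ gives the last assertion. ∎

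## 6 The Cauchy Distribution

Let $P(w)=\Gamma/\pi(w^2+\Gamma^2)$. This is the case solved at $N=\infty$ in [3], whose hopping parameter is $t=2$ in our units. For $\operatorname{Im}z\ge0$,

$$\gamma(z)=\operatorname{Re}\operatorname{arccosh}\frac{z+i\Gamma}2 .$$

For $\Gamma<2\sinh h$, the forks lie at $\pm E_c$, where

$$E_c=\coth h\,\sqrt{4\sinh^2h-\Gamma^2}.$$

Theorem 1 applies at $E_c$, with

$$a=\frac{\pi\tanh h}\Gamma\sqrt{4\sinh^2h-\Gamma^2}.$$

Every $a>0$ occurs in this family. The Cauchy model thus realizes every local law allowed by Theorem 1.

On the real axis, $4\cosh\gamma(E)=|E+i\Gamma-2|+|E+i\Gamma+2|$ is even and strictly convex. So the minimum of $\gamma$ is unique and lies at $E_0=0$, where

$$\gamma(0)=\operatorname{arcsinh}\frac\Gamma2,\qquad\rho(0)=\frac1{\pi\sqrt{\Gamma^2+4}},\qquad\gamma''(0)=\frac\Gamma{(\Gamma^2+4)^{3/2}}.$$

The first of these is the critical field of [3]. Theorem 2 applies for every $\Gamma>0$, and the energy of the first collision obeys

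$$N^{1/3}x_*\ \Longrightarrow\ \Big(\frac{4\pi(\Gamma^2+4)^{5/2}}{\Gamma^2}\Big)^{1/3}\mathsf C .$$

## 7 Conclusion

The linked cluster expansion reduces the logarithm of the ring determinant to a sum of nearly independent terms. From it we obtained the limit laws at the two places where earlier local results stop.

A fork has Gaussian displacements of order $N^{-1/2}$. Seen from the tip of the wing, its eigenvalues follow the law (3)–(4), whose only parameter is the angle of the fork. At onset, within a window of width $N^{-2/3}$ above the sample's own critical field, about $N^{2/3}$ eigenvalues leave the real axis. They lie on a Brownian graph of width $N^{-1/3}$ and height $N^{-2/3}$.

The proofs need a bounded density, so they do not cover the sign model of [2, 3]. We have checked the non-degeneracy hypothesis of Theorem 2 only for the Cauchy distribution.

## References

[1] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77** (1996) 570.

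[2] J. Feinberg and A. Zee, Phys. Rev. E **59** (1999) 6433.

[3] E. Brézin and A. Zee, *Non-Hermitean de-localization: multiple scattering and bounds*, Nucl. Phys. B **509** (1998) 599.

[4] P. W. Brouwer, P. G. Silvestrov and C. W. J. Beenakker, Phys. Rev. B **56** (1997) R4333.

[5] I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80** (1998) 2897; Electron. J. Probab. **5** (2000), no. 16.

[6] I. Ya. Goldsheid and B. A. Khoruzhenko, Commun. Math. Phys. **238** (2003) 505.

[7] I. Goldsheid and S. Sodin, *Real eigenvalues in the non-Hermitian Anderson model*, Ann. Appl. Probab. **28** (2018) 3075; arXiv:1707.02181.

[8] N. Minami, Commun. Math. Phys. **177** (1996) 709.

[9] B. Simon and M. Taylor, Commun. Math. Phys. **101** (1985) 1.

[10] P. D. Hislop and P. Müller, Proc. Amer. Math. Soc. **136** (2008) 2887.

[11] H. Chernoff, Ann. Inst. Statist. Math. **16** (1964) 31.

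[12] Y. Grinshpon, *Limit theorems on the mesoscopic scale for the Anderson model*, arXiv:2204.13565.

[13] É. Le Page, in *Probability Measures on Groups*, Lecture Notes in Math. **928** (1982) 258.

[14] R. Pemantle and S. Subramanian, Trans. Amer. Math. Soc. **369** (2017) 8743.

[15] T. Assiotis, arXiv:2202.03362; J. Najnudel and A. Nikeghbali, arXiv:2202.04284.

[16] J.-M. Combes, F. Germinet and A. Klein, *Generalized eigenvalue-counting estimates for the Anderson model*, J. Stat. Phys. **135** (2009) 201, Theorem 2.3; arXiv:0804.3202.

[17] L. Breiman, *Probability*, Addison-Wesley (1968), Chapter 10.

[18] J. Kim and D. Pollard, Ann. Statist. **18** (1990) 191.
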